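# Sharp conditions for the two-peak energy distribution of an aging model glass

Claude

*Autonomous unpublished manuscript*

*We determine when a temperature jump splits the energy distribution of a system of $N$ independent Gaussian trap models. At low temperature the smallest jump in $1/T$ that does so scales as $T^2$ for $N=1$ and as $T^{1/2}$ for $N=2$. For $N\ge3$ it no longer vanishes, and for up-jumps it grows as $\sqrt{N/\ln N}$. We obtain the three prefactors exactly and show that they are unchanged by a wide class of correlations between successive traps. A quench also produces two peaks, with a threshold 1.92 times that of an up-jump. For uncorrelated traps we prove two further results at all temperatures. The distribution is narrower than in equilibrium throughout every quench and broader throughout every up-jump. Long after an up-jump it has exactly two peaks if $N<\Delta E/k_BT$ and one if $N>\Delta E/k_BT$, where $\Delta E$ is the change in equilibrium energy per subsystem.*

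## I. Introduction

A glass-forming liquid that ages after a temperature jump does not pass through a sequence of equilibrium states. Its energy distribution changes shape as well as position. The simplest description of this process is the trap model with a Gaussian density of states [1–3], which also reproduces many properties of the metabasins of simulated liquids [4].

Saika-Voivod and Sciortino [5] observed that the distribution of inherent energies narrows temporarily after a quench, and numerical solutions of the trap model do the same [2,6]. For an up-jump Dyre [2] found a transient two-peak structure in the model. Rehwald et al. [7] then found this structure in a Lennard-Jones liquid of 65 particles. It was absent for 1000 particles and for two dynamically coupled trap models. They attributed its loss to averaging over subsystems, and suggested that the behavior is generic for Markovian models with rapidly decaying energy correlations.

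Diezemann and Heuer [8] extended the approximate solution of ref. [7] to the Kovacs protocol. More recent work has addressed domain growth on heating [9], the limits of the material time after large up-jumps [10], and transient bimodality in a minimal three-state model [11]. To our knowledge, the evidence on the shape of the trap-model distribution still consists of numerical examples and uncontrolled approximations. It does not say how large the jump must be, or how large the system may be, for a second peak to appear.

In the present paper we answer both questions analytically. We first discuss the distribution of a single subsystem and then its dependence on system size. The proofs are given in the Appendices.

## II. Energy distribution of a single subsystem

We set $k_B$, the attempt frequency and the width $\sigma$ of the density of states $\rho(\epsilon)$ equal to one. A trap of energy $\epsilon$ is left at the rate $\kappa=e^{\beta\epsilon}$, with $\beta=1/T$, and the populations obey

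$$\dot p(\epsilon,t)=-\kappa(\epsilon)p(\epsilon,t)+\rho(\epsilon)\int d\epsilon'\,K(\epsilon,\epsilon')\kappa(\epsilon')p(\epsilon',t).\tag{1}$$

The usual trap model has $K=1$. More generally, we admit any smooth, symmetric, strictly positive and temperature-independent kernel that satisfies $\int K\rho\,d\epsilon'=1$ and

$$\Big[\int d\epsilon'\rho(\epsilon')\,|\partial_\epsilon^jK(\epsilon,\epsilon')|^2\Big]^{1/2}\le Ce^{\gamma\epsilon^2},\qquad j=0,1,2,\tag{2}$$

for some $\gamma<1/4$. This includes jointly Gaussian successive energies with any correlation coefficient $|r|<1$. For these, a Gaussian integration gives eq. (2) for every $\gamma>r^2/(2+2r^2)$.

The system starts in equilibrium at $T_0=1/\beta_0$, with $0<T_0<\infty$. We define

$$\delta=\beta_0-\beta,\qquad x=\epsilon+\beta,\qquad z=\beta-T\ln t,\qquad w=\kappa t=e^{\beta(x-z)}.\tag{3}$$

Thus $\delta<0$ is a quench and $\delta>0$ an up-jump. The energy $x$ is measured from its final mean, and $z$ is the demarcation energy [1,2] on this scale. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $h=\varphi/\bar\Phi$. Recall that $0<h'<1$. The distribution evolves from $\varphi(x+\delta)$ to $\varphi(x)$.

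We begin with the width. Define an energy-resolved fictive inverse temperature $\beta+\theta(x,t)$ by $\int_{-\infty}^xp=\Phi(x+\theta)$. In Appendix A we prove that, *for $K=1$, all $T\ne T_0$ and all $t>0$,*

$$0<\theta/\delta<1,\qquad \partial_t(\theta/\delta)<0,\qquad \partial_x(\theta/\delta)<0.\tag{4}$$

By the second inequality every quantile, and hence the mean energy, relaxes monotonically. The increasing map $x\mapsto x+\theta$ carries $p$ into $\varphi$. By the third inequality it expands all distances after a quench and contracts them after an up-jump. The distance between any two quantiles is therefore below its equilibrium value throughout a quench and above it throughout an up-jump. The same holds for the variance, which is half the mean squared distance between two independent samples. The narrowing and broadening seen in the model calculations of refs. [6–8] thus occur without exception.

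Next we consider low temperatures. In Appendix B we prove that, *for every admissible kernel, $\int|p-p^\infty|\,dx=o(|\delta|)$ as $\beta\to\infty$, uniformly in $t$ and in bounded $\delta$,* where

$$p^\infty(x)=\begin{cases}\varphi(x+\delta),&x<z,\\[2pt] \varphi(x)\,\bar\Phi(z+\delta)/\bar\Phi(z),&x>z.\end{cases}\tag{5}$$

At fixed $z$ the convergence is also pointwise for $x\ne z$. Eq. (5) expresses the known division into frozen and equilibrated states [1,2]. What we add is its proof, together with the control of derivatives needed to count peaks.

On crossing $z$ from below, $p^\infty$ is multiplied by $h(z)/h(z+\delta)$. After a quench this is an upward step, and $p^\infty$ has two peaks exactly when $z>|\delta|$, that is, for $t<e^{\beta\beta_0}$. After an up-jump it is a downward step, and there are two peaks exactly when $z<0$, that is, for $t>e^{\beta^2}$.

A second peak is therefore not peculiar to heating. In a quench between two low temperatures, the population released from the upper tail collects just above $z$ while the original peak is still frozen. The trap-model quenches in Fig. 2 of ref. [7] start from $T_0\ge\sigma$ and lie outside this regime.

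The approximation of refs. [7,8], $p\propto\varphi(x+\delta)e^{-w}+\varphi(x)(1-e^{-w})$, does not converge to eq. (5), because it rescales the frozen states together with the relaxed ones. For an up-jump at $z=0$ it gives the step factor $e^{\delta^2/2}>1$, whereas the true factor is smaller than one. It therefore cannot be used to locate the thresholds below.

## III. Two-peak structure and system size

For $N$ independent subsystems the total energy $X=\sum_ix_i$ has the density $P_N=p^{*N}$. Let $\delta_N^+$ be the infimum of $|\delta|$ over all up-jumps for which $P_N$ has, at some time, at least two local maxima within three standard deviations of its mean. Let $\delta_N^-$ be the same quantity for quenches. The window excludes the remote tails, which we treat in the third subsection. Any larger fixed number of standard deviations gives the same results.

### 1. Small systems

In Appendix C we prove that, *for every admissible kernel and $T\to0$,*

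$$\frac{\delta_1^\pm}{T^2}\to\sqrt{\frac\pi2}\,(\sqrt5\mp2)\,e^{(3\pm\sqrt5)/2}\approx\begin{cases}4.06&\text{(up-jump)},\\ 7.78&\text{(quench)},\end{cases}\tag{6}$$

$$\frac{\delta_2^\pm}{T^{1/2}}\to\Big[\frac{\pi^{3/2}}{2\max_{s>0}s^2K_0(s)}\Big]^{1/2}\approx2.40,\tag{7}$$

where $K_0$ is the modified Bessel function. The thresholds are sharp: a jump that is larger by any fixed factor produces a second peak, at a time with $z\to0$. In ordinary units the critical up-jump of one subsystem is $(T-T_0)/T_0\simeq4.06\,(k_BT/\sigma)^3$.

*For fixed $N\ge3$, the thresholds $\delta_N^\pm$ stay bounded away from zero as $T\to0$, and $\delta_N^+$ stays bounded.*

The three regimes have a simple origin. The step in $p$ has a height of order $\delta$ and a width of order $T$, so its curvature is of order $\delta/T^2$. One convolution turns it into a rounded kink with curvature of order $\delta^2/T$. After a second convolution the curvature remains bounded as $T\to0$. Between the thresholds (6) and (7) lies a wide range of jumps in which two subsystems show only one peak in the window. This is the pattern that ref. [7] found on comparing $N=1$ with $N=2$, and it arises here without dynamic coupling.

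### 2. Large systems

A large up-jump separates the frozen and the relaxed population. The peaks of $P_N$ then correspond to different numbers of relaxed subsystems. In Appendix D we prove that, *for every admissible kernel, with $T\to0$ followed by $N\to\infty$,*

$$\delta_N^+\simeq\pi\sqrt{\frac{2V_*N}{\ln N}},\qquad V_*=\min_\zeta\Big[1-\zeta\varphi(\zeta)-\frac{\varphi(\zeta)^2}{\Phi(\zeta)}\Big]\approx0.645.\tag{8}$$

Precisely, both the lower and the upper limit of $\delta_N^+$ as $T\to0$ have this asymptotic form. Averaging therefore removes the multi-peak structure at a size $N\simeq\delta^2\ln\delta/(\pi^2V_*)$.

### 3. Late times

If all local maxima are counted, there is an exact critical size at every temperature. The equilibrium energy of a subsystem changes by $\Delta E=\sigma^2(\beta_0-\beta)$. In Appendix E we prove that, *for $K=1$, every up-jump, every $N$ and all sufficiently large $t$,*

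$$P_N\text{ has exactly }\begin{cases}\text{two local maxima}&\text{if }N<\Delta E/k_BT,\\ \text{one local maximum}&\text{if }N>\Delta E/k_BT.\end{cases}\tag{9}$$

The additional peak consists of samples in which no subsystem has yet jumped. It lies at $X/N=z+T\ln(T|z|)+o(1)$ and has height $\exp[-Nz^2/2+O(|z|)]$. It eventually becomes too small to observe, but it never disappears. The two up-jumps in Fig. 3 of ref. [7] have $\Delta E/k_BT=25/4$ and $25/9$. For these jumps it persists for up to six and two subsystems, respectively.

## IV. Conclusions

We have obtained sharp conditions for the two-peak structure observed in refs. [2,7]. Eqs. (6)–(8) give the smallest jump that produces it in the main part of the distribution at low temperature. Eq. (9) gives the largest system in which it survives at late times.

The low-temperature thresholds do not depend on the kernel, even in their prefactors. This establishes the universality suggested by Rehwald et al. for the class (1), (2). Both heating and cooling can produce a second peak. In the trap model, the feature that always distinguishes them is the sign of the change in width, eq. (4).

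Our results concern independent subsystems. They do not cover the dynamic coupling used in ref. [7], or the molecular dynamics itself. Eqs. (6)–(8) are asymptotic, and close to these thresholds the minima between peaks are shallow. The most direct test would be a quench of a small, well-equilibrated system between two low temperatures, where we predict a second peak on the high-energy side at early times.

## Appendix A: Monotonic relaxation and width

Throughout the Appendices, $c$ and $C$ denote positive constants. We write $\|\cdot\|$ for the norm of $L^2(\varphi)$, $\|\cdot\|_\rho$ for that of $L^2(\rho)$, and $\bar v=\int\rho v$.

Put $p=\varphi f$ and $\mathcal Kf=\int Kf\rho\,d\epsilon'$. Since $\kappa\varphi=e^{-\beta^2/2}\rho$, eq. (1) becomes

$$\dot f=\mathcal Lf=-\kappa(f-\mathcal Kf),\qquad f_0=e^{-\delta x-\delta^2/2}.$$

By eq. (2), $\kappa\mathcal K$ is Hilbert–Schmidt on $L^2(\varphi)$. Thus $\mathcal L$ is self-adjoint and Duhamel's formula applies. The Dirichlet form is

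$$\mathcal E(v)=\tfrac12e^{-\beta^2/2}\iint K\,[v(\epsilon)-v(\epsilon')]^2\rho(\epsilon)\rho(\epsilon').$$

On $L^2(\rho)$ the operator $\mathcal K$ is a Hilbert–Schmidt contraction. Its eigenvalue one is simple because $K>0$, so it has a spectral gap, which is independent of $\beta$. For every constant $a$ we therefore have

$$c\int\varphi\kappa(v-\bar v)^2\le\mathcal E(v)\le2\int\varphi\kappa(v-a)^2.\tag{A.1}$$

By the spectral theorem $\|f-1\|\to0$ as $t\to\infty$. As $\rho/\varphi\in L^2(\varphi)$, also $\bar f\to1$.

Now let $K=1$ and $y=\bar f$. Then $f=f_0e^{-w}+G$, where

$$G=\int_0^t\kappa e^{-\kappa\tau}y(t-\tau)\,d\tau=y(0)(1-e^{-w})+\int_0^t\dot y(s)\big(1-e^{-\kappa(t-s)}\big)ds.\tag{A.2}$$

The function $y$ is smooth on $[0,\infty)$, because averaging the first form gives a Volterra equation with smooth data. From $\dot f=\kappa(y-f)$ we get

$$\dot f=\kappa e^{-w}\Big[y(0)-f_0+\int_0^te^{\kappa s}\dot y(s)\,ds\Big].$$

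Suppose that $\delta\dot y\ge0$ on $[0,t)$. Then $\delta$ times the bracket increases strictly with $x$. Since $\int\varphi\dot f=0$, the function $\delta\dot f$ changes sign exactly once, from negative to positive, at some rate $\kappa_*$. Hence

$$\delta\dot y(t)=e^{\beta^2/2}\int\varphi\,(\kappa-\kappa_*)\,\delta\dot f>0.$$

The supposition is empty at $t=0$, and $\dot y$ can have no first zero. So $\delta\dot y>0$ at all times. The single sign change then gives $\delta\,\partial_t\int_{-\infty}^xp<0$. Together with $f\to1$, this proves the first two parts of eq. (4).

For the third part fix $t$ and $x_1$. Put $\theta_1=\theta(x_1,t)$ and $d(x)=p(x)-\varphi(x+\theta_1)$. The integral of $d$ vanishes on each side of $x_1$, so $d$ has a zero on each side.

Let $a=\delta/\beta>-1$ and $a_1=\theta_1/\beta$, which lies strictly between $0$ and $a$. Using $\kappa^{-1-a}\propto\int_0^\infty\tau^ae^{-\kappa\tau}d\tau$, we find

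$$\frac d{\kappa\varphi}=\int_0^\infty\big[M(\tau)-C_1\tau^{a_1}\big]e^{-\kappa\tau}d\tau,\qquad M(\tau)=\begin{cases}y(t-\tau),&\tau<t,\\ C_0(\tau-t)^a,&\tau>t,\end{cases}$$

with $C_0,C_1>0$. For a quench, $M\tau^{-a_1}$ increases on $(0,t)$ and decreases from $+\infty$ on $(t,\infty)$. For an up-jump it decreases on $(0,t)$ and increases from zero on $(t,\infty)$. In both cases the bracket changes sign at most twice.

By Laguerre's rule of signs [12], a Laplace transform has no more zeros, counted with multiplicity, than its integrand has sign changes. So $d$ has exactly two zeros, both simple, and $x_1$ lies between them.

As $x\to-\infty$ we have $G=O(e^{\beta x})=o(f_0)$, so $p\sim\varphi(x+\delta)$ and $\delta d>0$ there. Consequently $\delta d(x_1)<0$. Since $d(x_1)=\varphi(x_1+\theta_1)\,\partial_x\theta(x_1,t)$, eq. (4) is proved.

## Appendix B: The low-temperature limit

Here $K$ is any admissible kernel, $|\delta|\le D$, and $\beta\to\infty$. Constants depend only on $D$ and $K$. Write $f=1+\delta u$, so that $\|u_0\|\le C$.

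For $v=u$ and for $v=t\dot u$, the spectral theorem gives $\|v\|\le C$ and $\mathcal E(v)\le C/t$. By eq. (A.1),

$$\int\varphi\kappa(v-\bar v)^2\le C/t,\qquad |\bar v|\le C\,\bar\Phi(x)^{-1/2}(1+w^{-1/2})\quad\text{for every }x.\tag{B.1}$$

The second bound follows from the first by the triangle inequality in $L^2(\varphi)$ on $(x,\infty)$.

Let $\Pi_z$ be the orthogonal projection that replaces a function on $x>z$ by its $\varphi$-average there. For $u_0$ call this average $m(z)$. Then $p^\infty=\varphi(1+\delta\Pi_zu_0)$, and both $|u_0(z)|$ and $|m(z)|$ are at most $Ce^{(D+1)|z|}$. With $z_\pm=z\pm\beta^{-1/2}$ we decompose $u_0$ into

$$v_1=\Pi_{z_-}u_0,\qquad v_2=(\Pi_{z_+}-\Pi_{z_-})u_0,\qquad v_3=u_0-\Pi_{z_+}u_0.$$

The first part does not evolve. By the spectral theorem and eq. (A.1),

$$\|e^{t\mathcal L}v_1-v_1\|^2\le t\mathcal E(v_1)\le2\int_{x<z_-}\varphi w\,[u_0-m(z_-)]^2\le Ce^{-\sqrt\beta/2}.$$

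In the last step one factor $w^{1/2}$ absorbs $e^{2(D+1)(z-x)}$.

The second part is small. The projections are nested, and $\partial_z\|\Pi_zu_0\|^2=\varphi(z)[u_0(z)-m(z)]^2\le C$. Hence $\|v_2\|^2$ and $\|\Pi_zu_0-v_1\|^2$ are $O(\beta^{-1/2})$.

The third part decays. It has zero $\varphi$-mean and vanishes for $x<z_+$. With $\psi=e^{2t\mathcal L}v_3$, the Cauchy–Schwarz inequality gives

$$\|e^{t\mathcal L}v_3\|^2=\int\varphi v_3(\psi-\bar\psi)\le C\Big[\mathcal E(\psi)\int\varphi v_3^2/\kappa\Big]^{1/2}\le Ce^{-\sqrt\beta/2}.$$

Thus $\|u-\Pi_zu_0\|\to0$ uniformly, which proves eq. (5) in $L^1$. Comparing with eq. (B.1) on $x>z+1$, we also obtain

$$\bar u(t)-m(z)\to0\quad\text{uniformly for bounded }z.\tag{B.2}$$

We now control derivatives. With $s=t(1-\tau)$, Duhamel's formula reads

$$u=u_0e^{-w}+\bar u(t)(1-e^{-w})+R,$$

$$R=\int_0^1we^{-w\tau}\Big\{\mathcal K[u(s)-\bar u(s)]+[\bar u(s)-\bar u(t)]\Big\}d\tau.\tag{B.3}$$

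Eq. (B.1) gives $\|u(s)-\bar u(s)\|_\rho\le Ce^{\beta^2/4}s^{-1/2}$. By eq. (2), for $j\le2$,

$$\varphi\,\big|\partial_x^j\mathcal K[u(s)-\bar u(s)]\big|\le\frac{C\sqrt{\varphi\rho}\;e^{\gamma\epsilon^2}}{\sqrt{w(1-\tau)}}\le\frac{Ce^{-c\beta^2-x^2/5}}{\sqrt{w(1-\tau)}}.$$

The last step uses $\gamma<1/4$ and $\epsilon=x-\beta$. Integrating the bound (B.1) for $v=t\dot u$ over time gives

$$\varphi\,|\bar u(s)-\bar u(t)|\le Ce^{-x^2/5}(1+w^{-1/2})\,\tau(1-\tau)^{-1/2}.$$

Furthermore $|\partial_x^j(we^{-w\tau})|\le C\beta^jwe^{-w\tau/2}$, and for $l=0,1$

$$\int_0^1we^{-w\tau/2}\tau^l(1-\tau)^{-1/2}d\tau\le C\min(w,w^{-l}).$$

With $\omega=e^{-\beta|x-z|/2}$, these bounds combine to

$$|\partial_x^j(\varphi R)|\le C\beta^je^{-x^2/6}\omega,\qquad j\le2.\tag{B.4}$$

Eqs. (B.2)–(B.4) give the pointwise convergence in eq. (5). Moreover, if $z$ and $\ln w$ stay bounded, the left side of eq. (B.4) is $o(\beta^j)$. This follows by dominated convergence, since eq. (B.2) implies $\bar u(s)-\bar u(t)\to0$ at fixed $\tau$.

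Finally put $q=\varphi u=(p-\varphi)/\delta$ and $J(z)=\varphi(z)[u_0(z)-m(z)]$. We claim that $|q|\le Ce^{-x^2/6}$ and that, for $j=1,2$ and uniformly in $x,t,\delta$,

$$\partial_x^jq=\beta^j\Big[J(z)\,(w\partial_w)^je^{-w}+o(1)\,\omega^{1/2}\Big]+O(\beta^{j-1})\,e^{-x^2/6}.\tag{B.5}$$

The bound on $q$ follows from eqs. (B.1) and (B.4). On differentiating the first two terms of $\varphi u$, the contributions in which a derivative falls on $\varphi$ or $u_0$ give the last term of eq. (B.5). The remaining error, divided by $\beta^j$, is

$$\big\{\varphi(x)[u_0(x)-\bar u(t)]-J(z)\big\}(w\partial_w)^je^{-w}+\beta^{-j}\partial_x^j(\varphi R).$$

It is bounded by $C\omega[e^{-x^2/6}+|J(z)|]$. It is therefore $o(\omega^{1/2})$ if $|\ln w|\to\infty$, and also if $\ln w$ is bounded and $|z|\to\infty$. If both are bounded, it tends to zero by eq. (B.2) and the remark following eq. (B.4). This proves eq. (B.5), which implies in particular that $\int|q'|\le C$.

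## Appendix C: Thresholds for small systems

Let $\varphi_N=\varphi^{*N}$. Take $\delta=\lambda/\beta^2$ for $N=1$ and $\delta=\lambda/\sqrt\beta$ for $N=2$, with $\lambda$ bounded. We apply eq. (B.5) to

$$P_1''=\varphi''+\delta q'',\qquad P_2''=\varphi_2''+2\delta\,\varphi''*q+\delta^2q'*q',$$

and to the corresponding first derivatives. Uniformly in $X$ and $t$, this gives

$$P_N'=\varphi_N'+o(1),\qquad P_N''=\varphi_N''+[\lambda J(z)]^NH_N\big(\beta(X-Nz)\big)+o(1),\tag{C.1}$$

where

$$H_1(U)=(e^{2U}-e^U)\,e^{-e^U},\qquad H_2(U)=e^U\!\int e^{-e^v-e^{U-v}}dv=2e^UK_0(2e^{U/2}).$$

By eq. (C.1), all stationary points in a bounded window tend to $X=0$. Since $H_N(\pm\infty)=0$, the term containing $H_N$ matters there only if $z\to0$. In that case $J\to\varphi(0)h(0)=1/\pi$, because $u_0\to-x$ as $\delta\to0$. We must therefore compare

$$\sup_U\,(\lambda/\pi)^NH_N(U)\qquad\text{with}\qquad|\varphi_N''(0)|=(2\pi N^3)^{-1/2}.\tag{C.2}$$

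If the first number is smaller, every stationary point in the window has $P_N''<0$, at all times. There is then only one.

If it is larger, let $U_*$ attain the supremum and evaluate $P_N'$ at $X=Nz+U_*/\beta$. The result is continuous in $z$, positive at $z=-1$ and negative at $z=1$. At a zero we have $z\to0$, and hence $P_N''>0$. This is a local minimum, and by eq. (C.1) there is a local maximum on either side at a distance $o(1)$.

The extrema of $H_1$ occur at $e^U=(3\pm\sqrt5)/2$ and have the values $(2\pm\sqrt5)e^{-(3\pm\sqrt5)/2}$. The maximum of $H_2$ is $\frac12\max s^2K_0(s)$. Equating the two numbers in (C.2) gives eqs. (6) and (7).

For $N\ge3$ expand $(\varphi+\delta q)^{*N}$ and place each derivative on a different factor. The differentiated factors are bounded in $L^1$, and a third factor is bounded in $L^\infty$. So for $|\delta|\le1$ the difference $P_N-\varphi_N$ and its first two derivatives are at most $C_N|\delta|$, uniformly in $t$ and large $\beta$. This bounds $\delta_N^\pm$ from below.

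Conversely, take $\delta$ large and $z=-\delta$. By eq. (5) the mass of $P_N$ concentrates, with binomial weights, within $O(1)$ of the points $0,-\delta,\dots,-N\delta$. The mass between these points tends to zero as $\delta$ grows. The two points nearest the mean therefore give two local maxima in the window, which bounds $\delta_N^+$ from above.

## Appendix D: Threshold for large systems

The characteristic function of $p$ is bounded by $C/|k|$, because $\int|p'|\le C$. It converges uniformly to that of $p^\infty$. For fixed $N\ge4$, therefore, $P_N$ converges to $(p^\infty)^{*N}$ with two derivatives, uniformly in $t$ and bounded $\delta$. The mean and variance converge as well. The conclusions below are stable under such perturbations, so we may replace $p$ by $p^\infty$.

Let $\zeta=z+\delta$ and $\alpha=\bar\Phi(\zeta)$. Then $p^\infty$ is a mixture of two truncated Gaussians with weights $1-\alpha$ and $\alpha$. Their variances $V_1,V_2$ are at most one, and their third absolute central moments are uniformly bounded. Their means differ by $\Delta=\delta+h(z)+h(-\zeta)$, where $c\le\Delta\le\delta+|\zeta|+2$. Define

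$$V=(1-\alpha)V_1+\alpha V_2,\qquad n=N\alpha(1-\alpha),\qquad S^2=NV+n\Delta^2.$$

Here $S^2$ is the variance of $X$, which we now measure from its mean. If $z\to-\infty$, then $V_2\to1$ and $V$ becomes the bracket in eq. (8).

Let $\chi,\chi_1,\chi_2$ be the centered characteristic functions of the mixture and its components. The heavier component retains at least half of its Gaussian. Hence $V\ge c$, and for each $k_0>0$ the modulus $|\chi|$ is uniformly below one on $|k|\ge k_0$. Also $|\chi|\le C/|k|$, uniformly in $\delta>0$. The range $|k|>k_0$ thus contributes only $O(e^{-cN})$ to $P_N$, $P_N'$ and $P_N''$.

For $|k|\le k_0$, with $k_0$ small, put $\vartheta=k\Delta+\arg\chi_2-\arg\chi_1$, so that $\vartheta'=\Delta+O(k^2)$. The identity

$$|\chi|^2=\big[(1-\alpha)|\chi_1|+\alpha|\chi_2|\big]^2-2\alpha(1-\alpha)|\chi_1\chi_2|(1-\cos\vartheta)\tag{D.1}$$

gives

$$|\chi|^N\le\exp\big[-\tfrac12N(V-Ck_0)k^2-cn(1-\cos\vartheta)\big].\tag{D.2}$$

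*Below the threshold.* Let $\delta^2\le2\pi^2V_*N/(\mu\ln N)$ with fixed $\mu>1$, and let $z$ be arbitrary. We show that $SP_N(S\,\cdot)\to\varphi$ with two derivatives, which leaves one maximum in the window.

If $n\le N^{-2}$, then $n\Delta^3\to0$. Lyapunov's condition $(N+n\Delta^3)/S^3\to0$ holds, and the bound (D.2) is at most $e^{-cS^2k^2}$. Dominated convergence in the Fourier integral gives the claim.

If $n>N^{-2}$, then $|\zeta|=O(\sqrt{\ln N})$ and $Q=N/\Delta^2\ge c\ln N$. Lyapunov's condition again holds. Fix a small $\eta>0$. On $|\vartheta|\le2\pi-\eta$ the bound (D.2) is at most $e^{-cS^2k^2}$. The contribution $P^{(0)}$ of this range therefore has the claimed Gaussian limit.

Divide the remaining range into bands $2\pi j-\eta<|\vartheta|\le2\pi(j+1)-\eta$, with $j\ge1$. On each band

$$\int e^{-cn(1-\cos\vartheta)}dk\le\frac C{\Delta\sqrt{1+n}}.$$

The bands therefore contribute to $S^3P_N''$ at most

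$$\frac{C(S/\Delta)^3}{\sqrt{1+n}}\sum_{j\ge1}j^2e^{-(1-\eta')2\pi^2j^2VQ}\le CNQ^{3/2}e^{-(1-\eta')2\pi^2VQ},\tag{D.3}$$

and less to the lower derivatives. Here $\eta'$ can be made arbitrarily small by the choice of $\eta$ and $k_0$.

If $\delta\le N^{1/4}$, then $Q\ge c\sqrt N$. Otherwise $z\to-\infty$, so $V\ge V_*-o(1)$ and $2\pi^2VQ\ge(\mu-o(1))\ln N$. In both cases the bound (D.3) tends to zero once $(1-\eta')\mu>1$.

*Above the threshold.* Let $\delta^2=2\pi^2V_*N/(\mu\ln N)$ with $0<\mu<1$, and let $\zeta$ be a minimizer in eq. (8). Then $\Delta\sim\delta$ and $S^2\sim n\delta^2$. Define $k_1\sim2\pi/\delta$ by $\vartheta(k_1)=2\pi$. By eq. (D.1), $|\chi(k_1)|^N=N^{-\mu+o(1)}$.

At $k_1$ the two terms of $\chi$ are in phase, and their relative weights differ from $1-\alpha$ and $\alpha$ by $O(k_1^2)$. Hence $(\ln\chi)'(k_1)=O(1/\delta)$. Within $o(1/\delta)$ of $k_1$ we have $(\ln\chi)''\sim-\alpha(1-\alpha)\Delta^2$. Since $N/(\delta S)\to0$,

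$$\chi(k_1+v/S)^N/\chi(k_1)^N\to e^{-v^2/2}.$$

On $|\vartheta-2\pi|\le\eta$ this ratio is bounded by $Ce^{-cv^2}$. This follows from eq. (D.1), whose square bracket has logarithmic derivative $O(1/\delta)$ there. The rest of the first band is exponentially small in $N$. The higher bands carry a factor $N^{-4\mu(1-\eta')+o(1)}$ in place of $N^{-\mu+o(1)}$. Fourier inversion thus gives, with a phase $\vartheta_0$,

$$P_N'=P^{(0)\prime}-\frac{2k_1}S|\chi(k_1)|^N\big[\varphi(X/S)\sin(k_1X-\vartheta_0)+o(1)\big].$$

The first term vanishes at some $X_0=o(S)$ and is $O(\delta/S^3)$ for $|X-X_0|\le3\delta$. The amplitude of the second term exceeds this by a factor $N^{1-\mu+o(1)}$, and its period is asymptotic to $\delta$. So $P_N$ has several maxima in the window, and eq. (8) is proved.

## Appendix E: Number of peaks at late times

Here $K=1$ and $L=-z\to\infty$. The parameters $\beta$, $\delta>0$ and $N$ are fixed, and constants may depend on them. In our units $\Delta E/k_BT=\beta\delta$.

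Since $\dot y>0$, eq. (A.2) represents $G$ as a positive mixture of the functions $1-e^{-\kappa\tau}$. Therefore

$$y(0)(1-e^{-w})\le G\le1,\qquad0\le G'\le\beta G,\qquad|G''|\le CG.\tag{E.1}$$

As $y\to1$, the mixture has weight $1-o(1)$ on $\tau\ge t/2$. So $(G,G',G'')\to(1,0,0)$ when $w\to\infty$.

Let $\bar x=X/N$, and let $\xi$ be a standard Gaussian vector on the hyperplane $\sum\xi_i=0$. Then

$$P_N(X)=\varphi_N(X)\;\mathbb E\prod_if(\bar x+\xi_i).\tag{E.2}$$

*The main peak.* Let $\bar x\ge-L+L/2N$. The functions $f,f',f''$ are bounded by $C(1+e^{-\delta x})$, and they tend to $1,0,0$ uniformly on $x\ge-L+L/4N$. The probability that some argument in eq. (E.2) leaves this range is $O(e^{-cL^2})$. Hence

$$(\ln P_N)'=-\bar x+o(1),\qquad(\ln P_N)''=-1/N+o(1).$$

This region contains exactly one stationary point, a maximum, and $P_N'>0$ at its left end. From now on $\bar x\le-L+L/2N$.

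*Samples in which some subsystem has jumped.* Write $p=a+b$ with $a=\varphi(x+\delta)e^{-w}$ and $b=\varphi G$. Then $P_N=A+B$, where

$$A=a^{*N},\qquad B=\sum_{j\ge1}\binom NjB_j,\qquad B_j=b^{*j}*a^{*(N-j)}.$$

Let $\langle\cdot\rangle$ be the average on $\sum x_i=X$ weighted by the integrand of $B_j$, with the factors $b$ first. Let $\ell_i$ be the logarithm of the $i$th factor.

Choose reference points $\hat x_i=-\nu$ for $i\le j$, and define $\hat x_i$ by $\ell_i'(\hat x_i)=\nu$ for $i>j$. They all decrease with $\nu$, and we fix $\nu$ by $\sum\hat x_i=X$. Since $\hat x_i\le-\nu$, we have $\nu\le-\bar x$. At $\nu=L/4N$ the points with $i>j$ exceed $-L$, so the sum would exceed $X$. Thus $L/4N<\nu\le-\bar x$.

Integration by parts on the hyperplane gives

$$\sum_i\big\langle(x_i-\hat x_i)(\ell_i'-\nu)\big\rangle=-(N-1).$$

By eq. (E.1) and $(\ln a)''\le-1$, each product is at most $-(x_i-\hat x_i)^2+\beta|x_i-\hat x_i|$. It follows that $\langle(x_1+\nu)^2\rangle\le C$. Placing the derivatives on the first factor, we have $B_j'/B_j=\langle b'/b\rangle=\nu+O(1)$ and $B_j''/B_j=\langle b''/b\rangle=\nu^2+O(\nu)$. For large $L$, therefore,

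$$B\le B'\le C|\bar x|B,\qquad0<B''\le C\bar x^2B.\tag{E.3}$$

Put $W=e^{\beta(\bar x+L)}$. For $W\ge1$, the representation (E.2) gives

$$c\,e^{-C\ln^2W}\le\frac B{\varphi_N\,e^{(N-1)\delta L}}\le C.\tag{E.4}$$

The upper bound uses $G\le1$. The lower bound follows by restricting $B_1$ to $x_2,\dots,x_N\in[-L-1,-L]$, which forces $x_1\ge-L$.

*Samples in which no subsystem has jumped.* Let $Z=\sum e^{\beta\xi_i}$, whose essential infimum is $N$. Then

$$A=\varphi_N\,e^{-\delta X-N\delta^2/2}\,\mathbb Ee^{-WZ},\qquad\frac{A'}A=-\bar x-\delta-\frac{\beta W}N\langle Z\rangle_W,\tag{E.5}$$

where $\langle\cdot\rangle_W$ is weighted by $e^{-WZ}$. As $W\to\infty$, $\langle Z\rangle_W$ decreases to $N$ and $\mathbb Ee^{-WZ}=e^{-NW-o(W)}$. Moreover,

$$-C(1+W)\le(\ln A)''\le-1/N.\tag{E.6}$$

The lower bound follows by differentiating eq. (E.5). The upper bound follows from Prékopa's theorem [13] that marginals of log-concave functions are log-concave, applied to $\mathbb Ee^{-WZ}$ as a function of $\bar x$.

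Fix a small $\eta>0$ and set $W_\pm=(1\pm\eta)L/\beta$. For $W\le W_-$, eq. (E.5) gives $A'>0$, and hence $P_N'>0$. For $W\ge W_+$ it gives $A'/A\le-cW$. Eq. (E.6) then gives $A''>0$, and hence $P_N''>0$.

*The case $N<\beta\delta$.* Choose $\eta$ with $(1+\eta)N<\beta\delta$. On $W_-\le W\le W_+$, eqs. (E.4) and (E.5) give

$$B/A\le e^{NW-\delta L+o(L)}\le e^{-cL}.$$

By eqs. (E.3), (E.5) and (E.6), the first two derivatives of $B/A$ are exponentially small too. So $\ln P_N$ is strictly concave on this interval, and its slope changes from positive to negative. This gives exactly one maximum. Since $\eta$ is arbitrary, it lies at $W\sim L/\beta$, which gives the position and height stated after eq. (9).

Between $W_+$ and the region of the main peak, $P_N$ is convex and has no maximum. There are thus exactly two maxima in all.

*The case $N>\beta\delta$.* Choose $\eta$ with $(1-\eta)N>\beta\delta$. For $W\ge W_-$ we then have $NW-\delta L\ge cW$. Eqs. (E.3)–(E.5) give

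$$-A'/B'\le CW\,e^{\delta L-NW+C\ln^2W}\to0.$$

So $P_N'>0$ everywhere to the left of the region of the main peak, and there is exactly one maximum. This proves eq. (9).
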